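\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\CAT}{\mathrm{CAT}}

\title{Negative curvature and approximation by cubulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

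\begin{document}

\begin{abstract}
Brody and Reyes proved that negatively curved metrics on closed surfaces, and hyperbolic metrics on closed $3$-manifolds, can be approximated by geometric actions on $\CAT(0)$ cube complexes. They asked whether this remains true for $3$-manifolds of variable negative curvature. We show that it does not, and we give counterexamples on cubulated hyperbolic manifolds of every dimension $n\ge3$. For $n\ge6$ our metrics are arbitrarily $C^\infty$-close to the hyperbolic one.

The obstruction is that any limit of cubulations of a hyperbolic group is at bounded distance from a function of negative type. For free groups we prove that this is the only obstruction, which determines the closure of their cubulations in the space of metric structures.
\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be a non-elementary hyperbolic group with identity element $o$. We write $\calD_\G$ for the set of left-invariant hyperbolic pseudo-metrics on $\G$ that are quasi-isometric to a word metric. Its quotient by rough similarity is the \emph{space of metric structures}, studied by Furman \cite{furman} and metrized by Reyes \cite{reyes}. Every geometric action of $\G$ on a geodesic space gives a point of this space. Two important examples are the action of the fundamental group of a closed negatively curved manifold on its universal cover, and a \emph{cubulation}: a geometric action on a $\CAT(0)$ cube complex $\calX$ with its combinatorial metric $d_\calX$.

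\begin{definition}
We say that $d\in\calD_\G$ is \emph{approximable by cubulations} if for every $\ep>0$ there are a cubulation $\calX$ of $\G$, a vertex $x_0$ and constants $c,A>0$ such that
\[
|c\,d_\calX(x_0,gx_0)-d(o,g)|\le \ep\, d(o,g)+A\quad\text{for all }g\in\G.
\]
Equivalently, the class of $d$ is a limit of cubulations in the space of metric structures.
\end{definition}

This notion arose in the work of Futer and Wise \cite{futer-wise}, where the quality of the approximation controls the density at which random quotients of $\G$ are shown to be cubulated. They conjectured that closed hyperbolic manifolds are approximable if they have dimension at most three or are arithmetic of simplest type, and they raised the problem for general geometric actions of cubulated hyperbolic groups \cite[\S7]{futer-wise}. Brody and Reyes \cite{brody-reyes} proved the conjecture. They also showed that every negatively curved metric on a closed surface is approximable, as is every convex cocompact action of a torsion-free group on $\Hy^3$. In \cite[\S10]{brody-reyes} they asked about metrics of variable negative curvature on closed $3$-manifolds.

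The purpose of this article is to answer this question in the negative and to identify the obstruction. To our knowledge no geometric action of a cubulated hyperbolic group was previously known to be non-approximable. The nearest negative result we are aware of is due to Jyothis and Mart\'inez-Granado \cite{jyothis-mg}, who show that the geodesic currents of locally $\CAT(0)$ metrics on a surface are not dense among all currents.

\subsection{Negatively curved manifolds}

Our main result is the following.

\begin{theorem}[Non-approximable metrics]\label{thm.main}
Let $(M,\frg_0)$ be a closed hyperbolic manifold of dimension $n\ge3$ containing an embedded, two-sided, closed totally geodesic hypersurface. Then $\frg_0$ is a $C^1$-limit of smooth negatively curved metrics that are not approximable by cubulations. If $n\ge6$, then it is a $C^\infty$-limit of such metrics.
\end{theorem}

By the theorem of Brody and Reyes on surfaces, the condition $n\ge3$ is optimal. Up to finite covers, our construction applies to all the remaining manifolds in the Futer--Wise conjecture.

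\begin{corollary}\label{cor.covers}
Let $M$ be a closed hyperbolic manifold that is either $3$-dimensional, or arithmetic of simplest type and of dimension at least $3$. Then some finite cover of $M$ has a negatively curved metric that is not approximable by cubulations.
\end{corollary}

The fundamental groups in this corollary are cubulated \cite{bergeron-wise,BHW}, and their hyperbolic metrics are approximable \cite{brody-reyes}. In particular, in dimension at least six approximability can be destroyed by an arbitrarily small smooth perturbation.

\subsection{Metrics of negative type}

A function $\psi:\G\to\R$ has \emph{negative type} if $\psi(g)=\|b(g)\|^2$ for a cocycle $b$ with values in an orthogonal representation of $\G$. The function $g\mapsto d_\calX(x_0,gx_0)$ of a cubulation has negative type \cite{niblo-roller}.

\begin{definition}
A pseudo-metric $d\in\calD_\G$ is \emph{asymptotically of negative type} if for every $\ep>0$ there are $A>0$ and a function $\psi$ of negative type with
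\[
|\psi(g)-d(o,g)|\le\ep\,d(o,g)+A\quad\text{for all }g\in\G.
\]
It is \emph{roughly of negative type} if this holds with $\ep=0$.
\end{definition}

Approximable metrics are clearly asymptotically of negative type. This condition is hard to use directly, because $A$ is not controlled as $\ep\to0$. Our second result shows that the multiplicative error can be removed.

\begin{theorem}[Limits of cubulations]\label{thm.closed}
If $d\in\calD_\G$ is asymptotically of negative type, and in particular if it is approximable by cubulations, then it is roughly of negative type.
\end{theorem}

The proof uses the drift of symmetric random walks. For a function of negative type the drift is a concave function of the jump rates, and concavity passes to limits. The derivative of the limiting drift turns out to be the required function $\psi$.

In negative curvature this derivative can be computed exactly, and we find that the Gromov product on the boundary must be conditionally positive. To contradict this, we modify the metric in a collar around a hypersurface. The length of a geodesic that follows the hypersurface for a distance $r$ then contains a term proportional to $re^{-2\kappa r}$. When $\kappa$ is small compared with the dimension, such a term would force a self-adjoint operator to have a Jordan block. This gives the following statement, from which Theorem \ref{thm.main} and Corollary \ref{cor.covers} follow.

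\begin{theorem}[Warped collars]\label{thm.collar}
Let $(M,\frg)$ be a closed negatively curved manifold of dimension $n\ge3$. Suppose that an open subset of $M$ is isometric to
\[
\big((-w_0,w_0)\times\Sigma,\ dt^2+f(t)^2\frg_\Sigma\big),
\]
where $(\Sigma,\frg_\Sigma)$ is a closed connected hyperbolic manifold and $f$ is smooth, positive and even with $f(0)=1$. Set $\kappa=\sqrt{f''(0)}$, and assume that
\[
\kappa<\min\Big\{1,\frac{n-2}{4}\Big\}\quad\text{and}\quad f^{(4)}(0)\ne\kappa^4.
\]
Then the induced metric on $\pi_1(M)$ is not asymptotically of negative type.
\end{theorem}

\subsection{Free groups}

For free groups Theorem \ref{thm.closed} has a converse.

\begin{theorem}[Closure of the cubulations]\label{thm.free}
Let $\G$ be a non-abelian free group of finite rank. Then $d\in\calD_\G$ is approximable by cubulations if and only if it is roughly of negative type.
\end{theorem}

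Wall metrics have negative type, so this answers \cite[Question 10.6]{brody-reyes} positively for free groups: their geometric actions on spaces with measured walls are approximable. The distances of real and complex hyperbolic spaces have negative type as well \cite{faraut-harzallah}. Hence every convex cocompact action of a free group on such a space is approximable, in any dimension.

\subsection*{Organization of the paper}
Section \ref{sec.prelim} fixes notation and recalls the energy formula for the drift. In Section \ref{sec.drift} we prove Theorem \ref{thm.closed} and its boundary version. Section \ref{sec.collar} contains the proofs of Theorems \ref{thm.collar} and \ref{thm.main} and of Corollary \ref{cor.covers}. We prove Theorem \ref{thm.free} in Section \ref{sec.free}, and we list some questions in Section \ref{sec.questions}.

\section{Preliminaries}\label{sec.prelim}

\subsection{Metrics and functions of negative type}

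Given $d\in\calD_\G$ we write $|g|=d(o,g)$ and $(x|y)=\frac12(|x|+|y|-d(x,y))$. We fix $\delta\ge0$ such that $(x|z)\ge\min\{(x|y),(y|z)\}-\delta$ for all $x,y,z\in\G$.

A function $\psi$ has negative type if and only if $\psi(o)=0$, $\psi(g)=\psi(g^{-1})$ and
\[
\sum_{i,j}c_ic_j\,\psi(g_i^{-1}g_j)\le0\quad\text{whenever }\sum_ic_i=0,
\]
see \cite[Appendix C]{BHV}. In particular, negative type is preserved by pointwise limits. Also $\sqrt\psi$ is subadditive.

A \emph{coefficient} of a group $H$ is a function $h\mapsto\langle\pi(h)a,a'\rangle$, where $\pi$ is an orthogonal representation. Taking direct sums and tensor products, we see that the coefficients form an algebra.

\subsection{Drift and energy}

A \emph{rate function} is a finitely supported symmetric function $\lam:\G\to[0,\infty)$. It defines a continuous time random walk $(Z_t)$, which starts at $o$ and jumps from $x$ to $xg$ at rate $\lam(g)$. By symmetry $Z_t^{-1}$ has the same law as $Z_t$. The \emph{drift} of $\lam$ with respect to $d$ is
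\[
L(\lam)=\lim_{t\to\infty}\frac1t\,\E|Z_t|.
\]
The next formula is a classical variational principle; compare Kipnis--Varadhan \cite{kipnis-varadhan} and, for cocycles, Erschler--Ozawa \cite{erschler-ozawa}. We include the short proof.

\begin{lemma}\label{lem.energy}
If $b$ is a cocycle for the orthogonal representation $\pi$, then
\[
\lim_{t\to\infty}\frac1t\,\E\|b(Z_t)\|^2=\inf_v\sum_g\lam(g)\,\|b(g)+\pi(g)v-v\|^2.
\]
\end{lemma}

\begin{proof}
Set $e_0=\sum\lam(g)\|b(g)\|^2$, $m=\sum\lam(g)b(g)$ and $P=\sum\lam(g)(I-\pi(g))$. The operator $P$ is self-adjoint and nonnegative. We have $\E\pi(Z_t)=e^{-tP}$ and $\E b(Z_t)=\int_0^te^{-sP}m\,ds$. Using $\pi(g)^{-1}b(g)=-b(g^{-1})$ we get
\[
\frac{d}{dt}\E\|b(Z_t)\|^2=e_0+2\E\langle b(Z_t),\pi(Z_t)m\rangle=e_0-2\int_0^t\langle e^{-sP}m,m\rangle\,ds.
\]
The sum in the statement equals $e_0-4\langle m,v\rangle+2\langle Pv,v\rangle$. By the spectral theorem both sides are therefore equal to $e_0-2\int z^{-1}d\omega(z)$, where $\omega$ is the spectral measure of $P$ at $m$.
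\end{proof}

\section{Drift and negative type}\label{sec.drift}

In this section we fix $d\in\calD_\G$ and prove Theorem \ref{thm.closed}.

\subsection{Preliminary results}

We first show that the drift is supported from above by linear functions of a special kind.

\begin{lemma}\label{lem.support}
Suppose that $d$ is asymptotically of negative type and that the support of $\lam$ generates $\G$. Then there is a function $\psi$ of negative type such that, for every rate function $\lam'$,
\[
L(\lam')-L(\lam)\le\sum_g(\lam'(g)-\lam(g))\,\psi(g).
\]
\end{lemma}

\begin{proof}
Choose cocycles $b_j$ with $\big|\|b_j(g)\|^2-|g|\big|\le|g|/j+A_j$, and let $L_j(\lam')$ be the quantity in Lemma \ref{lem.energy} for $b_j$ and $\lam'$. Then $L_j(\lam')\to L(\lam')$ for every $\lam'$. Choose $v_j$ so that $\psi_j(g)=\|b_j(g)+\pi_j(g)v_j-v_j\|^2$ satisfies $\sum\lam\psi_j\le L_j(\lam)+1/j$. Each $\psi_j$ has negative type, and $L_j(\lam')\le\sum\lam'\psi_j$ for every $\lam'$. The $\psi_j$ are uniformly bounded on a generating set, so a subsequence converges pointwise. Its limit is the desired function.
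\end{proof}

To compare $\psi$ with $d$ we need a deviation estimate that is uniform over a family of walks with arbitrarily large supports. As in \cite{BMSS}, we start from a Schottky set.

\begin{lemma}\label{lem.deviation}
There are $\theta,C>0$ and a symmetric finitely supported probability measure $\sigma$, whose support generates a non-abelian quasiconvex free subgroup, with the following property. Let $\calA$ be the set of rate functions $\lam\ge\sigma$ with $\sum_g(\lam-\sigma)(g)\,e^{\theta|g|}\le1/8$. Then
\[
\E\,e^{\theta(x|Z_t)}\le C\quad\text{for all }\lam\in\calA,\ x\in\G,\ t\ge0.
\]
\end{lemma}

\begin{proof}
Fix $100$ pairwise independent elements $a_i$ of infinite order. Given a large $R$, choose $N_i$ with $R\le|a_i^{N_i}|\le R+|a_i|$. Let $\sigma$ be uniform on the $200$ elements $a_i^{\pm N_i}$, and let $\theta=2/R$. By ping-pong these elements generate a quasiconvex free subgroup when $R$ is large. Their pairwise Gromov products are at most some $C_1$ independent of $R$. So for each $x$ at most one of them satisfies $(x|g)>C_1+\delta$, and
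\[
\limsup_{R\to\infty}\ \sup_x\sum_g\sigma(g)\,e^{\theta(\delta+2(x|g)-|g|)}\le e^{-2}+\frac{e^2}{200}<\frac14.
\]
We fix $R$ so that the supremum is less than $1/4$ and $e^{\theta\delta}\le2$. If $\lam\in\calA$ and $\bar\lam\le\lam$ is its normalization to a probability measure, then for all $x$
\begin{equation}\label{eq.contraction}
\sum_g\bar\lam(g)\,e^{\theta(\delta+2(x|g)-|g|)}\le\frac12\quad\text{and}\quad\sum_g\bar\lam(g)\,e^{\theta(\delta+(x|g))}\le C_2,
\end{equation}
where $C_2$ does not depend on $\lam$.

Expanding the definitions gives $(x|gz)=(x|g)+(g^{-1}x|z)-(g^{-1}|z)$ and $(g^{-1}|g^{-1}x)=|g|-(x|g)$. Hence, by hyperbolicity,
\[
(x|gz)\le(x|g)+\delta+\max\{0,\ (g^{-1}x|z)+(x|g)-|g|\}.
\]
Let $M_k=\sup_x\sum_z\bar\lam^{*k}(z)e^{\theta(x|z)}$. The last inequality and \eqref{eq.contraction} give $M_{k+1}\le C_2+M_k/2$, so $M_k\le2C_2+1$. The law of $Z_t$ is a mixture of the measures $\bar\lam^{*k}$, and the lemma follows.
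\end{proof}

Next we vary the rates. Formulas of this kind underlie the differentiability of the drift, see \cite{mathieu,choi}. Write $\bar\delta_g=\frac12(\delta_g+\delta_{g^{-1}})$. Suppose that $\lam$ and $\lam'=\lam+\ep\bar\delta_g$ belong to $\calA$, with $\ep>0$, and let $Z,Z'$ be independent walks with these rates. Differentiating $s\mapsto\E|Z'_sZ_{T-s}|$ we obtain
\begin{equation}\label{eq.duhamel}
\E|Z'_T|-\E|Z_T|=\frac\ep2\sum_{\gamma=g,\,g^{-1}}\int_0^T\E\big[\,|Z'_s\gamma Z_{T-s}|-|Z'_sZ_{T-s}|\,\big]\,ds.
\end{equation}
We also have the identity
\begin{equation}\label{eq.insert}
|x\gamma z|-|xz|=|\gamma|-2(x^{-1}|\gamma z)-2(\gamma^{-1}|z)+2(x^{-1}|z).
\end{equation}
Take $x=Z'_s$ and $z=Z_{T-s}$. By independence and Lemma \ref{lem.deviation}, each of the three Gromov products has an exponential moment bounded by $C$. Dividing \eqref{eq.duhamel} by $T$, we find a constant $C'$, depending only on $\theta$ and $C$, such that
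\begin{equation}\label{eq.derivative}
\big|L(\lam')-L(\lam)-\ep|g|\big|\le C'\ep.
\end{equation}

\subsection{Proof of results}

\begin{proof}[Proof of Theorem \ref{thm.closed}]
Let $\G_k$ be the ball of radius $k\ge1$ in a word metric. Choose $\lam_k\in\calA$ such that $\lam_k-\sigma$ is positive on $\G_k$ and $\sum(\lam_k-\sigma)(g)e^{\theta|g|}<1/(8k)$. Let $\psi_k$ be given by Lemma \ref{lem.support} for $\lam_k$. If $g\in\G_k$ and $\ep>0$ is small, then $\lam_k\pm\ep\bar\delta_g\in\calA$ and
\begin{equation}\label{eq.sandwich}
\frac{L(\lam_k+\ep\bar\delta_g)-L(\lam_k)}{\ep}\le\psi_k(g)\le\frac{L(\lam_k)-L(\lam_k-\ep\bar\delta_g)}{\ep}.
\end{equation}
By \eqref{eq.derivative} we get $\big|\psi_k(g)-|g|\big|\le C'$ on $\G_k$. Any subsequential pointwise limit of the $\psi_k$ has negative type and is within $C'$ of $|\cdot|$.
\end{proof}

Now suppose that $\G$ is the fundamental group of a closed negatively curved manifold with universal cover $X$. We identify $\G$ with the orbit of a point $o\in X$ and let $d$ be the induced metric. The Gromov product extends continuously to $\overline X\times\overline X\to[0,\infty]$, where $\overline X=X\cup\partial X$. For $\lam\in\calA$ the walk converges almost surely to $\partial X$, and the law $\nu_\lam$ of its limit is the unique $\lam$-stationary probability measure on $\partial X$ \cite[Theorem 1.1]{maher-tiozzo}. We set $\nu=\nu_\sigma$. This measure is supported in a Cantor set, namely the limit set of the free subgroup in Lemma \ref{lem.deviation}.

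\begin{proposition}\label{prop.boundary}
Let $\mathcal V$ be the space of finite linear combinations of $\G$-translates of $\nu$ with total mass zero. The bilinear form
\[
Q(\mu,\mu')=\iint(\xi|\eta)\,d\mu(\xi)\,d\mu'(\eta)
\]
is finite and $\G$-invariant on $\mathcal V$. If $d$ is asymptotically of negative type, then $Q$ is positive semidefinite on $\mathcal V$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem.deviation} and Fatou's lemma,
\begin{equation}\label{eq.moment}
\int e^{\theta(\xi|\eta)}\,d\nu_\lam(\eta)\le C\quad\text{for all }\xi\in\G\cup\partial X\text{ and }\lam\in\calA.
\end{equation}
Changing the base point changes $(\xi|\eta)$ by a bounded function of $\xi$ plus a bounded function of $\eta$. Therefore $Q$ is finite and invariant.

For $\lam,\lam'\in\calA$ and $\gamma\in\G$ define
\[
\chi_{\lam',\lam}(\gamma)=|\gamma|-2\iint\big[(\xi|\gamma\eta)+(\gamma^{-1}|\eta)-(\xi|\eta)\big]\,d\nu_{\lam'}(\xi)\,d\nu_\lam(\eta).
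\]
By \eqref{eq.insert} and uniform integrability, this is the limit of $\E[|Z'_s\gamma Z_t|-|Z'_sZ_t|]$ as $s,t\to\infty$. So for $\lam'=\lam+\ep\bar\delta_g$, formula \eqref{eq.duhamel} gives
\[
L(\lam')-L(\lam)=\tfrac\ep2\big(\chi_{\lam',\lam}(g)+\chi_{\lam',\lam}(g^{-1})\big).
\]
If $\lam\to\sigma$ in $\ell^1(\G)$, then $\nu_\lam\to\nu$ weakly, by uniqueness of the stationary measure. With \eqref{eq.moment}, this shows that $\chi_{\lam',\lam}\to\chi:=\chi_{\sigma,\sigma}$ pointwise as $\lam,\lam'\to\sigma$ in $\calA$. It now follows from \eqref{eq.sandwich} that $\psi_k(g)\to\frac12(\chi(g)+\chi(g^{-1}))$, so the latter function has negative type.

Finally, let $\mu=\sum c_i\,g_i\nu$ with $\sum c_i=0$, and let $Z,Z'$ be independent walks with rates $\sigma$. Then
\[
0\ge\sum_{i,j}c_ic_j\,\chi(g_i^{-1}g_j)=\lim_{t\to\infty}\sum_{i,j}c_ic_j\,\E\,d\big(g_i(Z'_t)^{-1},g_jZ_t\big)=-2Q(\mu,\mu).\qedhere
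\]
\end{proof}

\section{Warped collars}\label{sec.collar}

Let $M$, $f$ and $\kappa$ be as in Theorem \ref{thm.collar}, and set $D=n-2$, so that $0<\kappa<1$ and $4\kappa<D$. The hypersurface $\{0\}\times\Sigma$ is totally geodesic. We fix a lift $Y\cong\Hy^{D+1}$ of it to $X$, and write $\rho$ for its distance, $S=S^D$ for its boundary, and $H\cong\pi_1(\Sigma)$ for the corresponding subgroup of $\G$. We take the base point $o$ in $Y$.

Fix $0<w<w_0$. The closed $w$-neighborhood of $Y$ is convex, and it is isometric to the warped product $[-w,w]\times Y$. Since the curvature is negative, we have $f''>0$.

\subsection{Distances in the collar}

The distance between $(w,x)$ and $(w,y)$ depends only on $r=\rho(x,y)$. We denote it by $W(r)$.

\begin{lemma}\label{lem.W}
There are constants $c_0,c_1$ and $c_2\neq0$ such that, as $r\to\infty$, we have $W'(r)=1+O(e^{-\kappa r})$ and
\[
W(r)=r+c_0-c_1e^{-\kappa r}+c_2\,re^{-2\kappa r}+O(e^{-2\kappa r}).
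\]
\end{lemma}

\begin{proof}
The geodesic between the two points lies in a strip with metric $dt^2+f(t)^2ds^2$, and it stays in $\{t>0\}$. Let $c=f^2\dot s>1$ be its Clairaut constant. Then $W'(r)=c$ by the first variation formula, and
\[
r=2\int_{t_0}^w\frac{c\,dt}{f\sqrt{f^2-c^2}},\quad\text{where }f(t_0)=c.
\]
We use the coordinate $z=\sqrt{f^2-1}$ and write $dt/f=J(z)\,dz$. The Taylor expansion of $f$ gives
\[
\kappa J(z)=1-(1+\gamma)z^2+O(z^4),\quad\text{where }\gamma=\frac18\Big(\frac{f^{(4)}(0)}{\kappa^4}-1\Big)\ne0.
\]
Set $p=\sqrt{c^2-1}$, so that $r=2c\int_p^{z(w)}J(z)(z^2-p^2)^{-1/2}dz$, and $r\to\infty$ as $p\to0$. We integrate the terms $1$, $z^2$ and $O(z^4)$ against $(z^2-p^2)^{-1/2}$. Up to constants and errors $O(p^2)$, the results are $\log(1/p)$, $\frac12p^2\log(1/p)$ and $0$. Since $c=1+p^2/2+O(p^4)$, there is $a>0$ such that
\[
\kappa r=\Big(1-\frac\gamma2p^2\Big)\log\frac1{p^2}+\log a+O(p^2).
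\]
Solving for $p^2$ we obtain $p^2=ae^{-\kappa r}-\frac12\gamma\kappa a^2re^{-2\kappa r}+O(e^{-2\kappa r})$, and hence
\[
W'(r)=1+\frac a2e^{-\kappa r}-\frac{\gamma\kappa a^2}4re^{-2\kappa r}+O(e^{-2\kappa r}).
\]
Integrating gives the result, with $c_2=\gamma a^2/8$.
\end{proof}

\subsection{Coefficients of $H$}

We use the hyperboloid model of $Y$, with points $x=(x_0,\vec x)$ and $o=(1,0)$. For $u\in S$, the Busemann function vanishing at $o$ is $\beta_u(x)=\log(x_0-\vec x\cdot u)$. The symbol $\nabla$ always denotes the gradient on $S$.

Given $h\in H$ we write $r=\rho(o,ho)$, and we let $u,v\in S$ be the directions of $ho$ and $h^{-1}o$ seen from $o$. All error terms below refer to $r\to\infty$. There is a linear isometry $R=R_h:v^\perp\to u^\perp$ such that
\begin{equation}\label{eq.cartan}
hy=\tfrac12e^{r}(y_0-\vec y\cdot v)\,(1,u)+\tfrac12e^{-r}(y_0+\vec y\cdot v)\,(1,-u)+(0,Ry^\perp),
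\end{equation}
where $y^\perp$ is the component of $\vec y$ orthogonal to $v$. Since $\nabla\beta_v(y)=-e^{-\beta_v(y)}y^\perp$, it follows that
\begin{equation}\label{eq.rho}
\rho(x,hy)=r+\beta_u(x)+\beta_v(y)-2e^{-r}\langle\nabla\beta_u(x),R\nabla\beta_v(y)\rangle+O(e^{-2r}),
\end{equation}
in the $C^1$ norm for $(x,y)$ in compact sets.

The next lemma says that certain pure exponentials are leading terms of coefficients. The representations involved are the classical complementary series and their endpoint.

\begin{lemma}\label{lem.realize}
Let $A,A'\in C^\infty(S)$.
\begin{enumerate}
\item If $s>0$, $0<\tau\le1$ and $2s+\tau<D$, then some coefficient of $H$ equals $e^{-sr}A(u)A'(v)+O(e^{-(s+\tau)r})$.
\item If $D\ge3$, then some coefficient of $H$ equals $e^{-r}\langle\nabla A(u),R\nabla A'(v)\rangle+O(e^{-2r})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\zeta\in S$ write $h(1,\zeta)=j_h(\zeta)\,(1,h\zeta)$, and set $q=e^{-r}/|\zeta-v|$. Formula \eqref{eq.cartan} gives
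\begin{equation}\label{eq.j}
1\le\frac{j_h(\zeta)}{\frac14e^r|\zeta-v|^2}\le1+4q^2\quad\text{and}\quad|h\zeta-u|\le4q.
\end{equation}
It also shows that the component of $h\zeta$ orthogonal to $u$ is
\begin{equation}\label{eq.perp}
R\zeta^\perp/j_h(\zeta)=-2e^{-r}R\,\nabla_v\log|v-\zeta|^2+O(q^2).
\end{equation}

For $0<s<D/2$ let $I_s$ be the integral operator on $S$ with kernel $|\zeta-\zeta'|^{-2s}$. Let $I_0$ be the operator with kernel $-\log|\zeta-\zeta'|^2$, acting on functions of mean zero. On spherical harmonics of degree $l$, the operator $I_s$ acts by $\Gamma(l+s)/\Gamma(l+D-s)$ times a positive constant independent of $l$, see \cite{beckner}. So $I_s$ is positive, and it is a bijection on smooth functions (of mean zero, if $s=0$).

We have $|h\zeta-h\zeta'|^2=|\zeta-\zeta'|^2/(j_h(\zeta)j_h(\zeta'))$. Therefore the inner product defined by $I_s$ on smooth measures is invariant under the action $\omega\mapsto h_*(j_h^{-s}\omega)$. Writing $A=I_s\omega$ and $A'=I_s\omega'$, we see that
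\[
k(h)=\int_SA(h\zeta)\,j_h(\zeta)^{-s}\,\omega'(\zeta)\,d\zeta
\]
is a coefficient of $H$. If $s=0$, we first subtract the means from $A$ and $A'$.

In case (1), the estimates \eqref{eq.j} show that
\[
A(h\zeta)j_h(\zeta)^{-s}=4^se^{-sr}|\zeta-v|^{-2s}\big(A(u)+O(q^\tau)\big).
\]
Since $|\zeta-v|^{-2s-\tau}$ is integrable, $k(h)=4^se^{-sr}A(u)A'(v)+O(e^{-(s+\tau)r})$.

In case (2) we take $s=0$ and use $A(h\zeta)=A(u)+\langle\nabla A(u),h\zeta\rangle+O(q^2)$. The function $\omega'$ has mean zero and $|\zeta-v|^{-2}$ is integrable. So \eqref{eq.perp} gives $k(h)=2e^{-r}\langle\nabla A(u),R\nabla A'(v)\rangle+O(e^{-2r})$.
\end{proof}

In contrast, a slowly decaying exponential cannot occur with an extra factor of $r$.

\begin{lemma}\label{lem.jordan}
Let $0<s<D/2$. There is no coefficient $k$ of $H$ for which, with constants $c,C>0$,
\[
(cr-C)\,e^{-sr}\le k(h)\le C(1+r)\,e^{-sr}\quad\text{for all }h\in H.
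\]
\end{lemma}

\begin{proof}
Let $T$ be the operator of averaging over unit balls in $Y$, and let $(y_N)$ be the associated random walk. Set $\rho_N=\rho(y_0,y_N)$. The spherical function $\varphi_s(r)=\int_Sj_h(\zeta)^{-s}d\zeta$, where $d\zeta$ has mass one, is an eigenfunction of $T$ \cite[Chapter IV]{helgason}. Thus
\begin{equation}\label{eq.eigen}
\E\,\varphi_s(\rho_N)=\Lambda(s)^N.
\end{equation}
The eigenvalue $\Lambda(s)=\E\varphi_s(\rho_1)$ is strictly convex in $s$ and invariant under $s\mapsto D-s$. Hence $\Lambda'(s)<0$ for $s<D/2$.

We have $\frac14|\zeta-v|^2\le e^{-r}j_h(\zeta)\le1$ and $2s<D$. It follows that $\varphi_s(r)\asymp e^{-sr}$ and $-\partial_s\varphi_s(r)=(r+O(1))\varphi_s(r)$. Differentiating \eqref{eq.eigen}, and writing $\Lambda=\Lambda(s)$, we get
\begin{equation}\label{eq.linear}
\E\big[\rho_N\,\varphi_s(\rho_N)\big]=\Big(\frac{|\Lambda'(s)|}{\Lambda}\,N+O(1)\Big)\Lambda^N.
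\end{equation}

Suppose that $k(h)=\langle\pi(h)a,a'\rangle$ satisfies the stated bounds, and let $\Omega$ be a bounded Borel fundamental domain for $H$ in $Y$. Consider the Hilbert space of $\pi$-equivariant maps on $Y$ that are square integrable on $\Omega$. On this space $T$ is a self-adjoint contraction. Let $\alpha,\alpha'$ be the equivariant maps equal to $a,a'$ on $\Omega$. If $h_N\in H$ is defined by $y_N\in h_N\Omega$, then
\[
m_N:=\langle T^N\alpha,\alpha'\rangle=\int_\Omega\E\,k(h_N)\,dy_0.
\]
Since $\rho(o,h_No)=\rho_N+O(1)$, formulas \eqref{eq.eigen} and \eqref{eq.linear} give $c',C'>0$ with
\begin{equation}\label{eq.moments}
(c'N-C')\Lambda^N\le m_N\le C'(1+N)\Lambda^N.
\end{equation}
By the spectral theorem $m_N=\int z^Ndm(z)$ for a finite signed measure $m$ on $[-1,1]$. By \eqref{eq.moments} the Cauchy transform $\sum_Nm_Nz^{-N-1}$ of $m$ is holomorphic on $\{|z|>\Lambda\}$. The Stieltjes inversion formula then shows that $m$ is supported in $[-\Lambda,\Lambda]$. Thus $|m_N|\le\|m\|\Lambda^N$, contradicting the lower bound in \eqref{eq.moments}.
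\end{proof}

\subsection{Gromov products along the collar}

Let $U$ be the component of $\partial X\setminus S$ on the side $t>0$. It is open and $H$-invariant. For $\xi\in\partial X$ let $b_\xi$ be the Busemann function of $X$ vanishing at $o$. By the stable manifold theorem \cite{HPS}, $b_\xi$ is smooth and depends continuously on $\xi$ in the $C^\infty$ topology on compact sets.

Given $\xi\in U$ and $u\in S$, consider the geodesic from $\xi$ to $u$. Along it the distance to $Y$ is convex and decreases from $\infty$ to $0$. So it crosses $\{w\}\times Y$ exactly once, transversally, at a point that we call $(w,x(\xi,u))$.

The function $b_\xi+b_u$ is minimal exactly on this geodesic, and its Hessian there is positive definite in the normal directions. By Lemma \ref{lem.W}, $b_u(w,x)-\beta_u(x)$ does not depend on $x$. Therefore $x(\xi,u)$ is the unique minimum of
\[
x\mapsto b_\xi(w,x)+\beta_u(x),
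\]
and this minimum is nondegenerate. We call the minimal value $a_\xi(u)$. By the implicit function theorem $x(\xi,u)$ is smooth in $u$, with derivatives continuous in $(\xi,u)$. Moreover $\nabla a_\xi(u)$ is the value of $\nabla\beta_u(x)$ at $x=x(\xi,u)$.

For a finite signed measure $\mu$ with compact support in $U$ we define smooth functions on $S$ by
\begin{gather*}
a_\mu(u)=\int a_\xi(u)\,d\mu(\xi),\\
A_\mu(u)=\int e^{-\kappa\beta_u(x(\xi,u))}d\mu(\xi),\qquad B_\mu(u)=\int e^{-2\kappa\beta_u(x(\xi,u))}d\mu(\xi).
\end{gather*}

\begin{proposition}\label{prop.expansion}
If $\mu,\mu'\in\mathcal V$ are supported in $U$, then for $h\in H$ we have
\begin{align*}
2Q(\mu,h\mu')={}&2e^{-r}\langle\nabla a_\mu(u),R\nabla a_{\mu'}(v)\rangle+c_1e^{-\kappa r}A_\mu(u)A_{\mu'}(v)\\
&-c_2\,re^{-2\kappa r}B_\mu(u)B_{\mu'}(v)+O(e^{-2\kappa r}).
\end{align*}
\end{proposition}

\begin{proof}
Let $\xi,\eta$ range over a compact subset of $U$; all estimates will be uniform on it. As $r\to\infty$, the point $h\eta$ approaches $u$ and $h^{-1}\xi$ approaches $v$. So the geodesic from $\xi$ to $h\eta$ enters the collar at $(w,x_*)$ and leaves it at $(w,hy_*)$, where $x_*$ and $y_*$ are within $o(1)$ of $\bar x=x(\xi,u)$ and $\bar y=x(\eta,v)$. The minimum of $b_\xi+b_\eta\circ h^{-1}$ on $X$ is attained along this geodesic, and it equals $-2(\xi|h\eta)+b_\eta(h^{-1}o)$. Since Busemann functions are $1$-Lipschitz, we deduce that
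\begin{equation}\label{eq.min}
-2(\xi|h\eta)+b_\eta(h^{-1}o)=\min_{x,y\in Y}\big[b_\xi(w,x)+W(\rho(x,hy))+b_\eta(w,y)\big],
\end{equation}
with the minimum attained at $(x_*,y_*)$.

Write $W(\rho(x,hy))=r+c_0+\beta_u(x)+\beta_v(y)+V(x,y)$. By Lemma \ref{lem.W} and \eqref{eq.rho}, $V=O(e^{-\kappa r})$ in the $C^1$ norm on compact sets. As $\kappa<1$, they also give
\begin{align*}
V(x,y)={}&-2e^{-r}\langle\nabla\beta_u(x),R\nabla\beta_v(y)\rangle-c_1e^{-\kappa(r+\beta_u(x)+\beta_v(y))}\\
&+c_2\,re^{-2\kappa(r+\beta_u(x)+\beta_v(y))}+O(e^{-2\kappa r}).
\end{align*}
The function minimized in \eqref{eq.min} is thus the sum of $V$ and a function with a uniformly nondegenerate minimum at $(\bar x,\bar y)$. It follows that $(x_*,y_*)$ is within $O(e^{-\kappa r})$ of $(\bar x,\bar y)$, and that the minimum equals
\[
r+c_0+a_\xi(u)+a_\eta(v)+V(\bar x,\bar y)+O(e^{-2\kappa r}).
\]
We now integrate against $\mu\otimes\mu'$. Both measures have total mass zero, so the terms that do not involve both $\xi$ and $\eta$ disappear.
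\end{proof}

\subsection{Proof of results}

\begin{proof}[Proof of Theorem \ref{thm.collar}]
Suppose that the metric is asymptotically of negative type. By Proposition \ref{prop.boundary}, the function $h\mapsto Q(\mu,h\mu')$ is then a coefficient of $H$ for all $\mu,\mu'\in\mathcal V$.

We first choose test measures. The support of $\nu$ is a proper closed subset of $\partial X$. Applying a high power of an element of $\G$ whose repelling point is outside this support and whose attracting point is in $U$, we get a translate $\mu_0$ of $\nu$ supported in $U$. The function $B_{\mu_0}$ is positive and continuous. Since $x(h\xi,hu)=h\,x(\xi,u)$ for $h\in H$ and any $u\in S$, we have
\[
B_{h\mu_0}(u)=e^{-2\kappa\beta_u(ho)}B_{\mu_0}(h^{-1}u).
\]
Given $u$, cocompactness of $H$ lets us make $\beta_u(ho)$ as large as we like, and then $B_{\mu_0-h\mu_0}(u)>0$. By compactness of $S$ there are $\mu_1,\dots,\mu_p\in\mathcal V$, supported in $U$, such that the functions $B_i=B_{\mu_i}$ satisfy $P:=\sum_iB_i^2>0$ on $S$.

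Next we remove the first two terms in Proposition \ref{prop.expansion}. The second one is a coefficient up to $O(e^{-2\kappa r})$, by Lemma \ref{lem.realize}(1) with $s=\tau=\kappa$. If $\kappa\le1/2$, then the first one is itself $O(e^{-2\kappa r})$. If $\kappa>1/2$, then $D>4\kappa>2$ and Lemma \ref{lem.realize}(2) applies to it. As $c_2\neq0$, we obtain coefficients
\[
k_{ij}(h)=re^{-2\kappa r}B_i(u)B_j(v)+O(e^{-2\kappa r}).
\]
Choose $s>0$ with $2\kappa+s<D/2$. By Lemma \ref{lem.realize}(1) with $\tau=\kappa$, there are coefficients
\[
k'_{ij}(h)=e^{-sr}B_i(u)B_j(v)+O(e^{-(s+\kappa)r}).
\]
Then $\sum_{i,j}k_{ij}k'_{ij}$ is a coefficient equal to
\[
re^{-(2\kappa+s)r}P(u)P(v)+O(e^{-(2\kappa+s)r}).
\]
This contradicts Lemma \ref{lem.jordan}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
The hypersurface has a collar $(-w_0,w_0)\times\Sigma$ on which $\frg_0=dt^2+\cosh^2(t)\,\frg_\Sigma$. We replace $\cosh$ by an even function $f$ with $f(0)=1$ and $f''>0$ that agrees with $\cosh$ near $\pm w_0$. In the collar, the sectional curvatures are convex combinations of $-f''/f$ and $-(1+(f')^2)/f^2$, so the new metric is negatively curved. It remains to arrange the hypotheses of Theorem \ref{thm.collar}.

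If $n\ge6$, take $f(t)=\cosh t-\frac\ep2t^2\vartheta(t)$, where $\vartheta$ is a fixed even cutoff function equal to $1$ near $0$, and $\ep>0$ is small. Then $\kappa^2=1-\ep$ and $f^{(4)}(0)=1\ne\kappa^4$. Also $\kappa<1\le(n-2)/4$, and $f\to\cosh$ smoothly as $\ep\to0$.

For any $n\ge3$, fix $0<\kappa<1/4$. We modify $\cosh$ on a small interval around $0$ to get a positive even function $\phi$, close to $\cosh$ in $L^1$, with $\phi(0)=\kappa^2$ and $\phi''(0)\neq\kappa^4$. Adding small multiples of two fixed even bump functions supported away from $0$, we arrange that $\phi-\cosh$ is orthogonal to $1$ and $t$ on $[0,w_0]$. The solution of $f''=\phi$, $f(0)=1$, $f'(0)=0$ then has all the required properties, and it is $C^1$-close to $\cosh$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.covers}]
If $M$ is arithmetic of simplest type, then a finite cover of $M$ satisfies the hypothesis of Theorem \ref{thm.main} \cite{millson}.

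Let $M$ be $3$-dimensional; we may assume it is orientable. By Kahn--Markovic \cite{kahn-markovic}, for every $\ep>0$ there is a closed surface subgroup $H<\pi_1(M)$ that is $(1+\ep)$-quasiconformally conjugate to a Fuchsian group. Consider the barycentric extension of the conjugacy \cite{douady-earle}. It is equivariant. By conformal naturality and compactness of normalized quasiconformal maps, it is $C^3$-close to an isometry on every unit ball, uniformly as $\ep\to0$. So for small $\ep$ it identifies $\Hy^3/H$ with $\R\times\Sigma$, in such a way that the hyperbolic metric is uniformly $C^2$-close to $dt^2+\cosh^2(t)\,\frg_\Sigma$.

The subgroup $H$ is separable by Agol's theorem \cite{agol}, so $[-3,3]\times\Sigma$ embeds in a finite cover of $M$ \cite{scott}. On this cover we interpolate between the two metrics using a fixed cutoff function of $t$. For small $\ep$ the result is negatively curved, and it equals $dt^2+\cosh^2(t)\,\frg_\Sigma$ on $(-1,1)\times\Sigma$. We now modify the warping function as in the previous proof and apply Theorem \ref{thm.collar}.
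\end{proof}

\section{Free groups}\label{sec.free}

In this section $\G$ is free with a fixed finite basis, $\mathcal T$ is its Cayley tree, and $\|g\|$ is the word length. One direction of Theorem \ref{thm.free} follows from Theorem \ref{thm.closed}. For the other, we fix $d\in\calD_\G$ and a function $\psi$ of negative type at bounded distance from $|\cdot|$. By the Morse lemma, $d$ is additive along geodesics of $\mathcal T$ up to a uniformly bounded error. We will build walls from the level sets of a Gaussian field associated to $\psi$.

\subsection{Height functions}

A \emph{height function} is a function $F:\G\to\Z$, considered up to additive constants. Given $F$, we subdivide the edges of $\mathcal T$ and extend $F$ monotonically along them, so that it changes by at most $1$ along each new edge. A \emph{plateau} is a maximal subtree, possibly a single vertex, on which $F$ is constant.

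For $x,z\in\G$ let $N_F(x,z)$ be the number of plateaux that the geodesic $[x,z]$ enters from below and leaves upwards, or enters from above and leaves downwards. If $y\in[x,z]$, then
\begin{equation}\label{eq.additive}
0\le N_F(x,z)-N_F(x,y)-N_F(y,z)\le1.
\end{equation}

\begin{lemma}\label{lem.heights}
There is an absolute constant $C_0$ with the following property. For every integer $K\ge1$ and every sufficiently large integer $q$, there are a finite nonempty $\G$-set $\Omega$ and an equivariant family of height functions $(F_\omega)_{\omega\in\Omega}$ such that
\[
\Big|\frac1{\#\Omega}\sum_{\omega\in\Omega}N_{F_\omega}(x,y)-\frac{d(x,y)}q\Big|\le C_0\quad\text{whenever }\|x^{-1}y\|=Kq.
\]
\end{lemma}

\begin{proof}
We first construct a random height function. Since $\psi$ has negative type, there is a centered Gaussian field $G$ on $\G$ with $G(o)=0$ and $\E(G(x)-G(y))^2=\psi(x^{-1}y)/q$. Let $\vartheta$ be independent and uniform in $[0,1)$, and set $F=\lfloor\vartheta+G\rfloor$. Up to additive constants, the law of $F$ is $\G$-invariant.

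Take any sequence $q\to\infty$ and geodesics $o=x_0,\dots,x_{Kq}=g_q$ in $\mathcal T$. Let $G_q$ and $\tau_q$ be the piecewise linear functions on $[0,K]$ with values $\vartheta+G(x_i)$ and $|x_i|/q$ at $i/q$. Along a subsequence, $\tau_q$ converges uniformly to an increasing bi-Lipschitz function $\tau$. The variance of $G_q(s)-G_q(s')$ is $O(|s-s'|)$, and it converges to $|\tau(s)-\tau(s')|$. By Kolmogorov's criterion, the $\frac14$-H\"older seminorms $[G_q]$ have uniformly bounded moments of every order. Moreover $G_q$ converges in law to $\vartheta+B\circ\tau$, where $B$ is a standard Brownian motion.

The number $N_F(o,g_q)$ counts the complete passages of $G_q$ across the intervals $[j,j+1]$ with $j\in\Z$. It is at most $K[G_q]^4$, so it is uniformly integrable. This count is also continuous at almost every Brownian path. Hence $\E N_F(o,g_q)$ converges to the expected number of passages of $\vartheta+B$ up to time $\tau(K)=\lim|g_q|/q$. The successive visits of Brownian motion to distinct integers form a renewal process whose gaps have mean $1$ and finite variance. So this expectation is within an absolute constant of $\tau(K)$. We conclude that, for an absolute $C_0$ and all large $q$,
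\begin{equation}\label{eq.random}
\big|\E N_F(o,g)-|g|/q\big|\le C_0-1\quad\text{whenever }\|g\|=Kq.
\end{equation}

It remains to make $F$ periodic. Since $\G$ is free, a height function is the same as an arbitrary assignment of integer increments to the positively oriented edges of $\mathcal T$. We truncate these increments at a large level. As $N_F$ is bounded by the sum of the absolute values of the increments along the geodesic, this changes the finitely many expectations in \eqref{eq.random} by less than $1/2$.

We now have an invariant probability measure on a full shift over $\G$ with a finite alphabet. For free groups, every such measure is a weak limit of invariant measures with finite support \cite{bowen}, whose weights we can take to be rational. Each $N_F(o,g)$ depends on finitely many coordinates, so the lemma follows.
\end{proof}

\subsection{From plateaux to walls}

\begin{proof}[Proof of Theorem \ref{thm.free}]
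Fix $K$, and let $q$ and $(F_\omega)$ be as in Lemma \ref{lem.heights}. Each plateau $\Pi$ of each $F_\omega$ defines a partition of $\G$ into two sides. The upper side consists of those $x\notin\Pi$ for which the geodesic from $\Pi$ to $x$ begins by going up. We discard the trivial partitions and regard the others as walls, counted with multiplicity.

A plateau can separate $x$ from $z$ only if it meets $[x,z]$. If it meets $[x,z]$ but contains neither endpoint, then it separates them exactly when it is counted by $N_{F_\omega}(x,z)$. So the number of plateaux of $F_\omega$ separating $x$ from $z$ lies between $N_{F_\omega}(x,z)$ and $N_{F_\omega}(x,z)+2$.

Let $\calX$ be the $\CAT(0)$ cube complex dual to these walls \cite{sageev95,sageev97}, subdivided so that a wall of multiplicity $k$ gives $k$ parallel hyperplanes. The group $\G$ acts on $\calX$, and there is a vertex $x_0$ such that $d_\calX(x_0,gx_0)$ is the number of walls separating $o$ from $g$.

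The action is cocompact by Sageev's argument \cite{sageev97}, which is short in this setting. Let $\Pi^+$ be the union of the edges of $\mathcal T$ that meet $\Pi$. If two walls cross, then the corresponding subtrees $\Pi^+$ intersect. By Helly's theorem for trees, the subtrees of a pairwise crossing family have a common vertex. Each vertex lies in boundedly many of these subtrees, so there are finitely many orbits of pairwise crossing families. Thus $\calX$ is finite dimensional and has finitely many orbits of maximal cubes.

Finally we estimate distances. Cut $[o,g]$ into $p\le\|g\|/(Kq)$ segments of length $Kq$ and one shorter segment. By \eqref{eq.additive}, Lemma \ref{lem.heights} and the rough additivity of $d$,
\[
\Big|\frac q{\#\Omega}\,d_\calX(x_0,gx_0)-|g|\Big|\le C_1pq+A\le\frac{C_2}K|g|+A',
\]
where $C_1,C_2$ depend only on $d$ and the basis, and $A,A'$ do not depend on $g$. For $K>C_2$ the orbit map is a quasi-isometric embedding, so the cocompact action on $\calX$ is geometric. Letting $K\to\infty$ shows that $d$ is approximable by cubulations.
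\end{proof}

\section{Further directions}\label{sec.questions}

We close with three problems that our methods leave open. The first concerns the dimension in Theorem \ref{thm.main}. For $n\le5$ the condition $4\kappa<n-2$ forces some curvatures to stay away from $-1$.

\begin{question}
Let $M$ be a closed hyperbolic $3$-manifold. Is every metric sufficiently $C^\infty$-close to the hyperbolic one approximable by cubulations?
\end{question}

In high dimensions, Theorem \ref{thm.collar} suggests that negative type is a rigid condition.

\begin{question}
Let $n\ge6$. Suppose that a metric $C^\infty$-close to a hyperbolic metric on a closed $n$-manifold is roughly of negative type. Must it have constant curvature?
\end{question}

The proof of Theorem \ref{thm.free} uses freeness to make the height function periodic and to control how walls meet geodesics.

\begin{question}
Does Theorem \ref{thm.free} hold for the fundamental groups of closed hyperbolic surfaces and $3$-manifolds?
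\end{question}

\end{document}
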